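\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand\mysection[1]{\refstepcounter{section}
  \section*{\normalsize\bf\thesection.~#1}}
\newcommand\PP{{\bf P}}
\newcommand\EE{{\bf E}}
\newcommand\Fb{\overline F}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\rm\bf
TAIL ASYMPTOTICS ON THE WHOLE AXIS\\
FOR CRITICAL BRANCHING PROCESSES\\ WITH HEAVY TAILS}

\begin{abstract}
Let $Z_n^z$ be the size of the $n$th generation of a critical
Galton--Watson process with $z$ ancestors and a heavy-tailed offspring
number $\xi$. We prove that
$$
\PP\{Z_n^z>x\}\sim\PP\{Y_n^z>x\}
+z\sum_{k=0}^{n-1}\PP\{Y_n^z+\widetilde Y_k^\xi>x,\ \xi>\sigma\}
\ \mbox{ as }x\to\infty,
$$
uniformly in {\it all} $n$ and $z$. Here $Y$ and $\widetilde Y$ are
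independent Feller diffusions and $\sigma^2=n(n+x+z)$. The result covers
regularly varying tails with index greater than $2$, log-normal tails, and
Weibull tails with parameter less than $1/2$. The value $1/2$ is sharp:
the formula fails for every offspring distribution such that
$\EE e^{c\sqrt\xi}<\infty$ for some $c>0$.

As consequences, we obtain the tail of an iterated random sum with an
arbitrary initial counting variable, and closed-form asymptotics, valid in
all zones of deviations, for regularly varying and Weibull offspring.

{\it AMS subject classifications}: Primary 60J80; secondary 60F10, 60G70

{\it Key words and phrases:} Random sums; Critical Galton--Watson process;
Feller diffusion; Large deviations; Subexponential distributions
\end{abstract}

\mysection{Introduction}\label{intro}

Let $\xi$ be a non-negative integer-valued random variable with
distribution $F$ and tail $\Fb(x)=\PP\{\xi>x\}$. Throughout the paper,
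$$
\EE\xi=1,\qquad {\bf Var}\,\xi=2b\in(0,\infty).
$$
Given independent copies $\xi_j^{(n)}$ of $\xi$, the critical
Galton--Watson process with $z$ ancestors is the iterated random sum
$$
Z_0^z=z,\qquad Z_{n+1}^z=\sum_{j=1}^{Z_n^z}\xi_j^{(n)}.
$$
We look for the asymptotics of $\PP\{Z_n^z>x\}$ as $x\to\infty$, with no
relation imposed between $x$, $n$ and $z$.

Two different answers are known for one ancestor. The theorems of
Kolmogorov and Yaglom (see [\ref{KNS}] or [\ref{AN}, Section I.9]) state
that, as $n\to\infty$,
\begin{equation}\label{KY}
\PP\{Z_n^1>0\}\sim\frac1{bn},\qquad
\sup_{u\ge0}\bigl|\PP\{Z_n^1>bnu\mid Z_n^1>0\}-e^{-u}\bigr|\to0.
\end{equation}
So the tail behaves like $e^{-x/bn}/bn$ if $x=O(n)$. At the other extreme,
Denisov, Foss and Korshunov [\ref{DFK}, Section 6] deduced from their
results on randomly stopped sums that
\begin{equation}\label{nF}
\PP\{Z_n^1>x\}\sim n\Fb(x)
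\end{equation}
if $n$ is fixed and $F$ is intermediate regularly varying. In (\ref{KY}) a
large population is built by many ordinary families, while in (\ref{nF})
it comes from one exceptional family. For sums of independent variables,
the two analogous regimes are joined by the theorems ``on the whole axis''
of A. Nagaev [\ref{ANag}] and Rozovskii [\ref{Roz}]; see also
[\ref{DDS}]. Our aim is a theorem of this kind for branching processes.

To state it, we recall the Feller diffusion $Y_t^y$, started at $y\ge0$
(see [\ref{Feller}]). Its transition law is given by
\begin{equation}\label{feller}
\EE e^{\lambda Y_t^y}=e^{y\varphi_t(\lambda)},\qquad
\varphi_t(\lambda)=\frac{\lambda}{1-bt\lambda},\qquad bt\lambda<1.
\end{equation}
Let $\widetilde Y$ be a copy of $Y$, and let $Y$, $\widetilde Y$ and $\xi$
be independent. Our regularity condition is that, for some $\beta<1/2$,
\begin{equation}\label{cond}
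\Fb(x)\sim x^{-2}e^{-G(x)},\quad\mbox{where }G(x)/x^\beta
\mbox{ is eventually non-increasing}.
\end{equation}
One-sided conditions of this type are familiar from large deviations of
sums. Condition (\ref{cond}) holds for log-normal tails and for Weibull
tails with parameter less than $1/2$. It also holds for every intermediate
regularly varying distribution with a finite moment of order greater
than $2$, see Section \ref{appl}.

\begin{Theorem}\label{main}
Assume {\rm(\ref{cond})}, and let $\EE\xi^{2+\delta}<\infty$ for some
$\delta>0$. Put $\sigma=\sqrt{n(n+x+z)}$. Then, as $x\to\infty$,
uniformly in $n\ge1$ and $z\ge1$,
\begin{equation}\label{formula}
\PP\{Z_n^z>x\}\sim\PP\{Y_n^z>x\}
+z\sum_{k=0}^{n-1}\PP\{Y_n^z+\widetilde Y_k^\xi>x,\ \xi>\sigma\}.
\end{equation}
The same is true with $Y_n^{z-1}$ in place of $Y_n^z$ under the summation
sign.
\end{Theorem}

Thus the diffusion approximation, corrected by a single large family born
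$k$ generations before time $n$, has vanishing {\it relative} error in the
whole upper tail. The offspring distribution enters only through its
variance and its tail. For one ancestor, (\ref{formula}) becomes
\begin{equation}\label{one}
\PP\{Z_n^1>x\}\sim\frac{e^{-x/bn}}{bn}
+\sum_{k=0}^{n-1}\PP\{Y_k^\xi>x,\ \xi>\sigma\}.
\end{equation}

Since (\ref{formula}) is uniform in $z$, it can be averaged over $z$.
Hence, for {\it every} counting random variable $\tau\not\equiv0$
independent of everything else, and uniformly in $n$,
$$
\PP\{Z_n^\tau>x\}\sim\PP\{Y_n^\tau>x\}+\sum_{k=0}^{n-1}
\EE\bigl\{\tau;\ Y_n^\tau+\widetilde Y_k^\xi>x,\
\xi^2>n(n+x+\tau)\bigr\}.
$$
For $n=1$ the left side is the tail of the randomly stopped sum
$\xi_1+\ldots+\xi_\tau$ studied in [\ref{DFK}]. Our summands are more
special than there, but the tail of $\tau$ need not be regular or
comparable with $\Fb$, and the summation may be iterated any number of
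times.

The next result shows that $1/2$ in (\ref{cond}) is the exact threshold.

\begin{Theorem}\label{sharp}
If $\EE e^{c\sqrt\xi}<\infty$ for some $c>0$, then {\rm(\ref{formula})}
does not hold uniformly in $n$ and $z$. In particular, for
$\Fb(x)\sim e^{-x^\alpha}$ it holds if and only if $\alpha<1/2$.
\end{Theorem}

The same square-root threshold is known for sampling at heavy-tailed
times [\ref{AKS}] and for supercritical processes [\ref{WDK}]. We do not
determine what replaces (\ref{formula}) beyond the threshold. Borderline
tails such as $e^{-\sqrt x/\ln x}$ and the case of infinite variance are
not considered either.

Large deviations of the critical process were studied under Cram\'er's
condition by S. Nagaev and Vakhtel [\ref{NV03}], who also proved upper
bounds under various other conditions in [\ref{NV06}]. The work closest to
ours is that of Wachtel [\ref{W08}] on offspring distributions with finite
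power moments and regularly varying tails. For one ancestor, he obtained
the exponential asymptotics in one zone of $(n,x)$ and (\ref{nF}) in
another. Asymptotics uniform in $n$ for heavy-tailed {\it supercritical}
processes are due to Wachtel, Denisov and Korshunov [\ref{WDK}]; there is
no diffusive term in that case. We are not aware of an earlier formula for
the critical process that covers all zones, or of one that treats
log-normal or Weibull offspring beyond the exponential zone when $n$ grows.

The proof uses two classical tools: truncation combined with exponential
tilting, and the iteration of reciprocals that lies behind (\ref{KY}).
Section \ref{diff} contains estimates for the diffusion and the proof of
Theorem \ref{sharp}. Normal deviations are treated in Section
\ref{normal}. In Section \ref{reduc} we exclude a second large family by
merging it with the first one. In Section \ref{compar} we compare the
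truncated process with the diffusion, for all initial states and all
levels at once. Theorem \ref{main} is proved in Section \ref{proof}.

In Section \ref{appl} we derive (\ref{one}) and evaluate it in closed
form. For Weibull tails with parameter $\alpha$, relation (\ref{nF})
breaks down at $n\asymp x^{1-2\alpha}$. The exponential term takes over
only at $n\asymp x^{1-\alpha}$, and we find the exact constant in this
transition.

Below, $c$ and $C$ are positive constants which do not depend on $x$, $n$,
$z$ and may change from line to line. Uniform statements are proved along
an arbitrary sequence of triples $(x,n,z)$ with $x\to\infty$, and we pass
to subsequences freely.

\mysection{Tails of the Feller diffusion; proof of Theorem
\ref{sharp}}\label{diff}

Write $Q_t(y,u)=\PP\{Y_t^y>u\}$. For $y,t>0$ and $u\ge0$ put
\begin{equation}\label{units}
B=bt,\qquad a=y/B,\qquad X=u/B,\qquad \Lambda=(\sqrt X-\sqrt a)_+^2.
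\end{equation}
By (\ref{feller}), $Y_t^y$ is the sum of a Poisson($a$) number of
exponential variables with mean $B$. Thus $Q_t(y,u)=\PP\{\pi_a>\pi_X\}$,
where $\pi_a$ and $\pi_X$ are independent Poisson variables with means $a$
and $X$. Apart from an atom $e^{-a}$ at zero, $Y_t^y/B$ has the density
\begin{equation}\label{dens}
q(X)=\PP\{\pi_a=\pi_X+1\}
=e^{-a-X}\sqrt{\frac aX}\,I_1(2\sqrt{aX})
\asymp\frac{a\,e^{-(\sqrt X-\sqrt a)^2}}{(1+aX)^{3/4}},
\end{equation}
because the Bessel function satisfies $I_1(s)\asymp s(1+s)^{-3/2}e^s$.
For $\lambda=(1-\rho)/B$ with $0<\rho\le1$ we have the identity
\begin{equation}\label{chern}
y\varphi_t(\lambda)-\lambda u
=-(\sqrt X-\sqrt a)^2+\bigl(\sqrt{X\rho}-\sqrt{a/\rho}\,\bigr)^2.
\end{equation}

\begin{Lemma}\label{lfel}
{\rm(i)} $Q_t(y,u)\le e^{-\Lambda}$. If $\Lambda\le4$ then
$Q_t(y,u)\ge c\min(1,a)$, and if $\Lambda\ge4$ then
$$
Q_t(y,u)\ge c\,a(1+aX)^{-3/4}\sqrt{X/\Lambda}\,e^{-\Lambda}.
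$$

{\rm(ii)} On $(0,\infty)$ the density of $Y_t^y$ is at most $C/\sqrt{By}$
and its hazard rate is at most $1/B$. If $\Lambda\ge4$ at the point $u$,
then the hazard rate is at most $C(1-\sqrt{y/u})/B$ on $(0,u]$.

{\rm(iii)} Put $W(y,s)=\sum_{i\ge0}\frac{y^{i+1}s^i}{i!(i+1)!}
\le ye^{2\sqrt{sy}}$. Then
$$
e^{-a}W(y,u/B^2)\le Be^XQ_t(y,u)\le W(y,u/B^2).
$$
\end{Lemma}

\begin{proof}
(i) The upper bound follows from (\ref{chern}). For $\Lambda\ge4$,
integrate (\ref{dens}) over $[X,(\sqrt X+\Lambda^{-1/2})^2]$. For
$\Lambda\le4$, use monotonicity and the case $\Lambda=4$.

(ii) By (\ref{dens}), $q\le C\min(a,a^{-1/2})$ and $q(X)\le Q_t(y,u)$.
Put $X_0=(\sqrt a+2)^2$. By (\ref{dens}) and (i), the ratio $q/Q$ is at
most $C\sqrt{\Lambda/X}=C(1-\sqrt{a/X})$ for $X\ge X_0$, and this bound
increases in $X$. For $X\le X_0$ the ratio is at most
$C\min(1,a^{-1/2})\le C(1-\sqrt{a/X_0})$.

(iii) Condition on $\pi_X$ and use
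$e^{-a}a^r/r!\le\PP\{\pi_a\ge r\}\le a^r/r!$.
\end{proof}

The functions $W(\cdot,s)$ correspond to the known space-time harmonic
functions of the diffusion, cf. [\ref{Over}].

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that (\ref{formula}) holds uniformly. Fix $s>0$ such that
$\EE e^{3\sqrt{s\xi}}<\infty$. Put $B=bn$, $x=sB^2$, $X=x/B$, and let
$n\to\infty$. Since $\varphi_k\le\varphi_n$, identity (\ref{chern}) gives
$\PP\{Y_n^z+\widetilde Y_k^y>x\}\le e^{-X+2\sqrt{s(z+y)}}$. So the second
term in (\ref{formula}) is at most
$$
zn\,e^{-X+2\sqrt{sz}}\,\EE\{e^{2\sqrt{s\xi}};\xi>n\}
=o(1)\,ze^{2\sqrt{sz}}e^{-X}/B,
$$
uniformly in $z$. By Lemma \ref{lfel}(iii), both $Be^X\PP\{Z_n^z>x\}$ and
$Be^XQ_n(z,x)$ converge to $W(z,s)$ and are bounded by
$Cze^{2\sqrt{sz}}$. The Markov property at time $1$ and dominated
convergence yield
$$
Be^X\PP\{Z_{n+1}^1>x\}\to\EE W(\xi,s),\qquad
Be^XQ_{n+1}(1,x)\to\EE W(Y_1^1,s).
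$$
The two left sides are equivalent, by (\ref{formula}) and the same bound
for its second term. Hence $\EE W(\xi,s)=\EE W(Y_1^1,s)$ for all small
$s>0$. Comparing coefficients, we see that $\xi$ and $Y_1^1$ have the same
moments. The variable $Y_1^1$ has an exponential moment, so they have the
same distribution. This is impossible because $\xi$ is integer-valued.
The last assertion now follows from Theorem \ref{main}.
\end{proof}

\mysection{On the zone of normal deviations}\label{normal}

The size of a deviation is measured by
$$
L=(\sqrt x-\sqrt z)_+^2/bn .
$$

\begin{Lemma}\label{lnorm}
If $x\to\infty$ and $L$ stays bounded, then
$$
\PP\{Z_n^z>x\}\sim Q_n(z,x)\ge c\min(1,z/n),
$$
and the second term in {\rm(\ref{formula})}, in either version, is
$o(Q_n(z,x))$.
\end{Lemma}

\begin{proof}
The lower bound for $Q_n(z,x)$ follows from Lemma \ref{lfel}(i). The
second term in (\ref{formula}) is at most
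$zn\Fb(\sigma)=o(z/(n+z))$.

Let $z/n$ be bounded. Then $x=O(n)$, so $n\to\infty$. The number of
ancestors with descendants at time $n$ is binomial. By (\ref{KY}), its
total variation distance from Poisson($z/bn$) is $o(z/n)$. The uniform
distance between distribution functions is subadditive under convolution,
so the second part of (\ref{KY}) gives
$\PP\{Z_n^z>x\}-Q_n(z,x)=o(z/n)$.

Let $z/n\to\infty$. Since $\EE(Z_n^1)^2=1+2bn$, the conditional second
moments in (\ref{KY}) converge to the second moment of the limit. Hence
$\sup_n n^{-1}\EE\{(Z_n^1)^2;Z_n^1>Mn\}\to0$ as $M\to\infty$. By
Lindeberg's theorem, $(Z_n^z-z)/\sqrt{2bnz}$ is asymptotically standard
normal. By (\ref{feller}), so is $(Y_n^z-z)/\sqrt{2bnz}$. It remains to
note that $(x-z)/\sqrt{nz}$ is bounded from above.
\end{proof}

Taking $x=z$, we obtain, for all large integers $y$ and all $k\ge1$,
\begin{equation}\label{stay}
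\PP\{Z_k^y\ge y\}\ge c\min(1,y/k).
\end{equation}

\mysection{Reduction to one large family}\label{reduc}

In Sections \ref{reduc}--\ref{proof} the assumptions of Theorem \ref{main}
are in force and $L\to\infty$. Increasing $\beta$ and changing $G$ on a
bounded interval, we may assume that $1/\beta=2+5\gamma$ with
$0<\gamma\le1/5$, that $G>0$, and that
\begin{equation}\label{mono}
G(y)\ge G(v)(y/v)^\beta\quad\mbox{for all }0<y\le v.
\end{equation}
The moment assumption gives $G(y)\ge\delta\ln y$ for large $y$. Put
$$
d=x-z,\qquad g=G(d),\qquad w=\frac d{g^{1+\gamma}},\qquad
h=\frac d{g^{2+3\gamma}},\qquad m=\frac d{g^{2+5\gamma}}.
$$
By the definition of $L$ and by $g\le Cd^\beta$,
\begin{equation}\label{scales}
d^2\asymp Lnx,\qquad n=o(d),\qquad g\ge c\ln x,\qquad m\ge c,
\qquad h\to\infty.
\end{equation}
We write $\eta$ for any quantity that is $O(g^{-r})$ for every $r$, and
$\omega$ for any quantity that is $O(e^{-rg})$ for every $r$. Thus $\eta$
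absorbs powers of $g$, and $\omega$ absorbs powers of $x$.

By (\ref{mono}), $G(y+v)-G(y)\le vG(y)/y$, so $F$ is long-tailed. Also
$G(\varepsilon d)\le g+C$ for any fixed $\varepsilon\in(0,1)$, because
$\Fb$ is monotone. Therefore
\begin{equation}\label{insens}
\Fb(y)\le(1+o(1))e^{Cgv/d}\,\Fb(y+v)
\quad\mbox{for all }y\ge\varepsilon d,\ v\ge0.
\end{equation}

\begin{Lemma}\label{ltrunc}
We have $\Fb(h)\le\eta/d^2$, $\EE\{\xi;\xi>h\}\le\eta/d$,
$\EE\{\xi^2;\xi>h\}\le\eta$ and $\EE\{\xi^3;\xi\le h\}\le Cm$. Moreover,
\begin{equation}\label{expG}
\EE\{e^{3G(\xi)/4};\xi>h\}\le\eta/d^2,
\end{equation}
and, for independent copies $\xi_1$, $\xi_2$ of $\xi$ and all $v$,
\begin{equation}\label{two}
\PP\{\xi_1+\xi_2>v,\ \xi_1>h,\ \xi_2>h\}\le(\eta/d^2)\,\Fb(\max(v,h)).
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{mono}), $G(h)\ge g^{2\gamma\beta}$. This gives the first bound,
and H\"older's inequality gives the next two. The third moment is at most
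$$
3\int_0^hy^2\Fb(y)dy\le C\int_0^\infty e^{-g(y/d)^\beta}dy\le Cm.
$$
For $y\ge h$ we have
$e^{3G(y)/4}\le Ch^{-3/2}\PP\{\xi\ge y\}^{-3/4}$. So the left side of
(\ref{expG}) is at most
$Ch^{-3/2}\int_0^{\Fb(h)}t^{-3/4}dt\le Ch^{-3/2}\Fb(h)^{1/4}\le\eta/d^2$.

It suffices to prove (\ref{two}) for $v\ge2h$. If $0<y\le v/2$, then by
(\ref{mono})
$$
G(v)-G(v-y)\le G(v)y/v\le G(y)(y/v)^{1-\beta}\le3G(y)/4,
$$
so that $\Fb(v-y)\le C\Fb(v)e^{3G(y)/4}$. The left side of (\ref{two}) is
at most $2\EE\{\Fb(v-\xi);h<\xi\le v/2\}+\Fb(v/2)^2$. By the preceding
estimates, both terms are at most $C\Fb(v)h^{-3/2}\Fb(h)^{1/4}$.
\end{proof}

Call an individual {\it large} if it has more than $h$ children. Let
$\mu_{y,k}$ be the (defective) distribution of $Z_k^y$ on the event that
generations $0,\ldots,k-1$ contain no large individual. Its generating
function is $f_k(s)^y$, where $f_k$ is the $k$th iterate of
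$f(s)=\EE\{s^\xi;\xi\le h\}$. For $0\le k<n$, let $\kappa_k$ be the
measure with generating function
$$
f'_{n-k-1}(f_{k+1}(s))=\prod_{i=k+1}^{n-1}f'(f_i(s)).
$$
It describes the side branches along the ancestral line of an individual
of generation $n-k-1$. Put $x^*=\lceil2x\rceil$, and write
$\overline\mu(u)=\mu(u,\infty)$ for any measure $\mu$.

\begin{Lemma}\label{lred}
We have
\begin{equation}\label{red}
(1+o(1))\PP\{Z_n^z>x\}=\overline\mu_{z,n}(x)+z\sum_{k=0}^{n-1}
\EE\bigl\{\overline{\mu_{z-1,n}*\kappa_k*\mu_{\xi\wedge x^*,k}}(x);\
\xi>h\bigr\}+\omega.
\end{equation}
\end{Lemma}

\begin{proof}
Order the individuals generation by generation. Only the offspring numbers
in generations $0,\ldots,n-1$ are relevant. Let $Z_j^*\le Z_j^z$ be the
process in which every individual keeps at most its first $x^*$ children.

Let $H$ be the event that some individual has more than $x^*$ children.
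Given $H$, consider the trees of the $x^*$ retained children of the first
such individual. By Chebyshev's inequality and $n=o(x)$, they have more
than $x$ members in generation $n$ with probability $1-o(1)$. Nothing is
deleted from them with probability at least $1-x^*n\Fb(2x)=1-o(1)$. Hence
$\PP\{Z_n^*>x\mid H\}\to1$. Outside $H$ the two processes coincide, so
$\PP\{Z_n^*>x\}\sim\PP\{Z_n^z>x\}$.

The two main terms in (\ref{red}) are the probabilities that $Z_n^*>x$
with no large individual and with exactly one. For the second, mark the
large individuals by an extra variable in the generating function and
apply the chain rule. It remains to bound the probability that $Z_n^*>x$
with at least two large individuals in the retained forest.

For $0\le t\le1/x$ we have $\ln\EE e^{t(\xi\wedge x^*)}\le t+Ct^2$. Since
$n=o(x)$, iteration gives $\EE e^{Z_j^*/2x}\le e^{z/x}\le e$ for $j\le n$.
Thus $\PP\{\max_{j\le n}Z_j^*>xg^2\}\le\omega$.

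Fix $j<n$ and $l\le xg^2$. Let $P_{j,l}$ be the probability that $Z_n^*>x$
and that the second large individual is the $l$th member of generation
$j$. Let $\iota$ be the generation of the first large individual, and let
$\xi'$ be its number of children. Take a variable $\xi''$ with the law of
$\xi$ given $\xi>h$, and a copy $\widetilde Z$ of $Z$, both independent of
everything else. The tree of the individual $(j,l)$ is independent of the
rest of the forest. Adding it to the population, rather than substituting
it, can only increase the population. Therefore
$$
P_{j,l}\le\Fb(h)\,
\PP\{\iota\le j,\ Z_n^z+\widetilde Z_{n-j-1}^{\xi''}>x\}.
$$
Now move the added family back in time. By (\ref{stay}), the Markov
property and $h/n\ge cg^{-3}$, we have
$\PP\{\widetilde Z_k^y>u\}\le Cg^3\PP\{\widetilde Z_{k'}^y>u\}$ for
$y>h$, $k\le k'\le n$ and all $u$. Hence
$$
P_{j,l}\le Cg^3\Fb(h)\,
\PP\{\iota<n,\ Z_n^z+\widetilde Z_{n-\iota-1}^{\xi''}>x\}
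=Cg^3\Fb(h)\,\EE V(\xi'+\xi'').
$$
Here $V(y)$ is the probability of $\{\iota<n,Z_n^z>x\}$ when the first
large individual is given $y$ children, and in the last expectation $\xi'$
is an independent copy of $\xi''$. The function $V$ is non-decreasing, so
(\ref{two}) implies
$$
\Fb(h)\,\EE V(\xi'+\xi'')\le(\eta/d^2)\,\EE V(\xi')
\le(\eta/d^2)\,\PP\{Z_n^z>x\}.
$$
Summing over $j$ and $l$ and using $nx=o(d^2)$, we get
$\sum P_{j,l}\le\eta\,\PP\{Z_n^z>x\}$.
\end{proof}

\mysection{Uniform comparison of the truncated process with the
diffusion}\label{compar}

Put $\psi(\zeta)=\ln f(e^\zeta)$ for complex $|\zeta|\le1/h$, and let
$\psi_k$ be its $k$th iterate. Whenever this iterate is defined,
$\int e^{\zeta u}\mu_{y,k}(du)=e^{y\psi_k(\zeta)}$. Put
$\theta=g^{-1-3\gamma}$.

\begin{Lemma}\label{liter}
Let $k\le n$ and $\zeta=\lambda+it$, where $|t|\le g/w$ and
\begin{equation}\label{adm}
1/d\le\lambda\le1/w,\qquad 1-bk\lambda\ge g^{-1-\gamma}/4.
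\end{equation}
Then $\psi_k(\zeta)$ is defined,
$\psi_k(\zeta)\sim\varphi_k(\zeta)=o(1/h)$ uniformly, and
\begin{equation}\label{iter}
|\psi_k(\zeta)-\varphi_k(\zeta)|
\le2\theta(1+w|t|)\,bk\,|\varphi_k(\zeta)|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
For $1/4d\le|s|\le1/h$, Taylor's formula and Lemma \ref{ltrunc} give
$\psi(s)=s+bs^2+O((\eta+m|s|)|s|^2)$. Since $m\ge c$ and $m/h\to0$,
\begin{equation}\label{recip}
1/\psi(s)=1/s-b+O(\eta+m|s|).
\end{equation}
We claim that, for $j\le k$ and $\varphi_j=\varphi_j(\zeta)$,
\begin{equation}\label{orbit}
1/2d\le|\varphi_j|\le Cg^{1+\gamma}/w=o(1/h),\qquad
\theta(1+w|t|)\,bj|\varphi_j|=o(1).
\end{equation}
The lower bound follows from $1/\varphi_j=1/\zeta-bj$ and $n=o(d)$. Put
$p=1-bj\zeta$, so that $\varphi_j=\zeta/p$ and $bj\varphi_j=1/p-1$. If
$|p|\ge1/2$, then $|\varphi_j|\le2|\zeta|$ and $bj|\varphi_j|\le3$. If
$|p|<1/2$, then $|t|\le\lambda\le1/w$, while $|p|\ge g^{-1-\gamma}/4$. In
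both cases (\ref{orbit}) follows.

We prove by induction on $j\le k$ that
$|1/\psi_j-1/\varphi_j|\le\theta(1+w|t|)bj$. Together with (\ref{orbit}),
this implies all the assertions. If the bound holds for all $i<j$, then
(\ref{recip}) applies to each $s=\psi_i$, and
$|\psi_i|\le2|\zeta|/(1-bi\lambda)$. Since
$1-bi\lambda\ge\max(1-i/j,\,g^{-1-\gamma}/4)$, summation gives
$$
|1/\psi_j-1/\varphi_j|\le Cj(\eta+m|\zeta|\ln g)
\le Cj\,g^{-1-4\gamma}(1+w|t|)\ln g .
$$
The constant does not depend on $j$, so the induction step holds for
large $g$.
\end{proof}

As a first consequence, if $1/d\le\lambda\le1/w$ and
$\rho=1-bn\lambda\ge1/g$, then
\begin{equation}\label{spine}
1-(n-k)\eta/d\le\kappa_k[0,\infty)\le1,\qquad
\int e^{\lambda v}\kappa_k(dv)\le\bigl(1+b(n-k)\lambda/\rho\bigr)^C.
\end{equation}
Indeed, $f_i(1)\ge1-n\Fb(h)$ and $1\ge f'(s)\ge1-\eta/d-2b(1-s)$ on
$[0,1]$, which gives the first part. For the second part, use
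$f'(e^s)\le e^{Cs}$ on $[0,1/h]$ and
$$
\sum_{i=k+1}^{n-1}\psi_i(\lambda)\le2\int_k^n\varphi_t(\lambda)dt
=\frac2b\ln\bigl(1+b(n-k)\lambda/\rho\bigr).
$$

The next lemma is the main estimate. Its error is relative, apart from the
term $\omega$, and it puts no restriction on the level $u$.

\begin{Lemma}\label{lcomp}
Let $N$ be standard normal and $T$ standard exponential. Uniformly in
integers $0\le y\le3x$, $0\le k\le n$ and in real $u$,
$$
\bigl|\EE\overline\mu_{y,k}(u-wN)-\EE Q_k(y,u-wN)\bigr|
\le o(1)\,\EE Q_k(y,u-wT)+\omega .
$$
\end{Lemma}

\begin{proof}
We may assume that $y,k\ge1$. We use notation (\ref{units}) with $B=bk$.
Denote the left side by $D(u)$, and put $Q(u)=Q_k(y,u)$ and
$Q^*(u)=\EE Q(u-wT)$. Clearly,
\begin{equation}\label{star}
Q^*(u)\ge Q(u')e^{-(u-u')/w}\quad\mbox{for }u'\le u.
\end{equation}

{\it A Fourier bound.} Let $\lambda=(1-\rho)/B$ satisfy (\ref{adm}) and
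\begin{equation}\label{J}
J\equiv a(1-\rho)^2/\rho^2\le g^{1+\gamma}.
\end{equation}
With $\zeta=\lambda+it$, the inversion formula reads
$$
D(u)=\frac1{2\pi}\Bigl|\int_{\bf R}
\bigl(e^{y\psi_k(\zeta)}-e^{y\varphi_k(\zeta)}\bigr)
e^{w^2\zeta^2/2-\zeta u}\,\frac{dt}\zeta\Bigr|,
$$
where $e^{y\psi_k}$ stands for the transform of $\mu_{y,k}$ on the whole
line. Put $A=a/\rho$, $s=Bt/\rho$ and $r(s)=s^2/(1+s^2)$. Then
$|e^{y\varphi_k(\zeta)}|=e^{y\varphi_k(\lambda)-Ar(s)}$. For
$|t|\le g/w$, inequality (\ref{iter}) gives
\begin{align*}
\Delta\equiv y|\psi_k(\zeta)-\varphi_k(\zeta)|
&\le2\theta(1+w|t|)\frac{a|B\zeta|^2}{\rho^2(1+s^2)}\\
&\le2\theta(1+w|t|)(J+Ar(s))\le1+w|t|+Ar(s)/2 .
\end{align*}
The two transforms differ by at most
$|e^{y\varphi_k(\zeta)}|\Delta e^\Delta$. We use the first bound for
$\Delta$ and the last one for $e^\Delta$. The factor
$(1+w|t|)e^{w|t|-w^2t^2/2}$ is bounded, and $|B\zeta|\le1-\rho+\rho|s|$.
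So the range $|t|\le g/w$ contributes at most
$$
C\theta\,e^{y\varphi_k(\lambda)-\lambda u}\,
A\int_{|s|\le g^C}\frac{1-\rho+\rho|s|}{1+s^2}\,e^{-Ar(s)/2}ds .
$$
Split this integral at $|s|=1$. For $|t|>g/w$, bound both transforms by
their values at $t=0$, which are at most $Ce^{y\varphi_k(\lambda)}$. We
obtain
\begin{equation}\label{four}
D(u)\le Ce^{y\varphi_k(\lambda)-\lambda u}\,(S\,\theta\ln g+\omega),
\qquad S=\frac{(1-\rho)A}{\sqrt{1+A}}+\frac{\rho A}{1+A}.
\end{equation}

{\it The saddle point.} Let $u_0<u_1$ be the points at which $\Lambda=4$
and $\Lambda=g^{1+\gamma}$. For $u\in[u_0,u_1]$ put
$\rho(u)=\max(\sqrt{a/X},1/X)$ and $\lambda(u)=(1-\rho(u))/B$. The
function $\lambda(u)$ is continuous and increasing, and
$\lambda(u_0)\ge c/(\sqrt{By}+B)\ge1/d$ by (\ref{scales}). Either
$\rho(u)\ge1/2$ or $X\le4\Lambda$, so $\rho(u)\ge g^{-1-\gamma}/4$. Also
$J\le\Lambda$. Thus (\ref{four}) applies to $\lambda=\lambda(u)$ provided
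that $\lambda(u)\le1/w$. By (\ref{chern}),
$y\varphi_k(\lambda)-\lambda u\le1-\Lambda$.

If $aX\ge1$, then $A=\rho X$ and
$S\le\sqrt{\Lambda\rho}+\rho\le2\sqrt{\Lambda\rho}$, while
$Q(u)\ge c\sqrt{\rho/\Lambda}\,e^{-\Lambda}$ by Lemma \ref{lfel}(i). If
$aX<1$, then $S\le2aX\le8a\Lambda$, while $Q(u)\ge cae^{-\Lambda}$. In
both cases $Se^{-\Lambda}\le C\Lambda Q(u)$, and
$\Lambda\theta\ln g\to0$. Hence, for $u'\in[u_0,u_1]$ with
$\lambda(u')\le1/w$,
\begin{equation}\label{sad}
D(u)\le o(1)\,Q(u')e^{-\lambda(u')(u-u')}+\omega
\quad\mbox{for all }u\ge u'.
\end{equation}

{\it Small tilts.} Let $1/d\le\lambda\le\min(\lambda(u_0),1/w)$. Then
$\rho\ge\rho(u_0)\ge1/9$ and $J\le4$. Consequently
$y\varphi_k(\lambda)=\lambda y+\rho J\le\lambda y+4$ and
$S\le C\min(1,a)\le CQ(u_0)$. So
\begin{equation}\label{cen}
D(u)\le e^{\lambda(y-u)}\bigl(o(1)\,Q(u_0)+\omega\bigr).
\end{equation}

{\it Conclusion.} For $y-d\le u\le u_0$, use (\ref{cen}) with
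$\lambda=1/d$. By Chebyshev's inequality, $Q(y-d)$ and $\EE Q(y-d-wN)$
tend to $1$. So both smoothed tails tend to $1$ at $u=y-d$, and
monotonicity settles all $u<y-d$.

Let $u>u_0$. If $\lambda(u_0)\ge1/w$, use (\ref{cen}) with $\lambda=1/w$
and (\ref{star}). Otherwise let $u'$ be the largest point of
$[u_0,\min(u,u_1)]$ with $\lambda(u')\le1/w$. If $u'=u$ or
$\lambda(u')=1/w$, the result follows from (\ref{sad}) and (\ref{star}).
In the remaining case $u'=u_1$, and (\ref{sad}) gives $D(u)\le\omega$
because $Q(u_1)\le\exp(-g^{1+\gamma})$.
\end{proof}

\mysection{Proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{lnorm}, only the case $L\to\infty$ is left. Let $\nu_{y,k}$
be the distribution of $Y_k^y$. Call a family of measures
$\chi=(\chi_k)_{k<n}$ on $[0,\infty)$ {\it admissible} if it satisfies
(\ref{spine}) in place of $\kappa_k$. We need three admissible families:
$\chi_k=\kappa_k$, $\chi_k=\nu_{1,n}$, and $\chi_k=\delta_0$, the unit
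mass at zero. The second one is admissible because
$\varphi_n(\lambda)=\lambda/\rho\le g/w\to0$. For a fixed
$\varepsilon\in(0,1/2]$ put
$$
R(\chi)=z\sum_{k=0}^{n-1}
\EE\bigl\{\overline{\nu_{z-1,n}*\chi_k*\nu_{\xi,k}}(x);\
\xi>\varepsilon d\bigr\}.
$$
The two versions of the sum in (\ref{formula}) are $R(\nu_{1,n})$ and
$R(\delta_0)$ with the cut-off $\varepsilon d$ replaced by $\sigma=o(d)$.
By Lemma \ref{lfel}(i),
\begin{equation}\label{lowQ}
Q_n(z,x)\ge c\,(z/x)L^{-1/2}e^{-L}.
\end{equation}
By Chebyshev's inequality and $nx=o(d^2)$, each expectation in $R(\chi)$
is at least $c\Fb(2d)$, also when $\xi$ is replaced by $\xi\wedge x^*$ in
the measure $\nu_{\xi,k}$. Fix $K$ such that $\Fb(2d)\ge e^{-Kg}$ and
$zn\le e^{Kg}$.

\medskip
{\it Step 1: families of size at most $\varepsilon d$.} We show that, for
every small enough $\varepsilon$, the values $\xi\le\varepsilon d$
contribute $o(Q_n(z,x)+\Fb(2d))$ to the sums in (\ref{formula}) and
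(\ref{red}). Let $P(y)$ denote either of
$$
\overline{\mu_{z-1,n}*\kappa_k*\mu_{y,k}}(x),\qquad
\overline{\nu_{z-1,n}*\chi_k*\nu_{y,k}}(x),\qquad y\le d/2 .
$$

Suppose first that $L>K_0g$, where $K_0$ is a large constant. Take
$\lambda=(6K+2)g/d$. By (\ref{scales}), we can choose $K_0$, independently
of $\varepsilon$, so that $bn\lambda\le1/2$ and $xn\lambda^2/g$ is as
small as we wish. Both $\psi_k(\lambda)$ and $\varphi_k(\lambda)$ are at
most $\lambda+Cn\lambda^2$. The exponential Chebyshev inequality gives
$$
P(y)\le Ce^{-\lambda d/2+Cxn\lambda^2}\le Ce^{-3Kg}.
$$
So the total contribution is at most $Ce^{-2Kg}=o(\Fb(2d))$. In the same
way,
\begin{equation}\label{far}
\overline\mu_{z,n}(x)+Q_n(z,x)=o(\Fb(2d))\quad\mbox{if }L>K_0g.
\end{equation}

Now let $L\le K_0g$. Then $\sigma\ge cd/\sqrt g>h$. For
$h<y\le\varepsilon d$ take
$$
\rho=\max\bigl(\sqrt{(z+y)/x},\,1/g\bigr),\qquad
\lambda=(1-\rho)/bn\asymp L/d.
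$$
Since $(z+y)bn\varphi_n(\lambda)^2\le L=o(1/\theta)$, relations
(\ref{iter}) and (\ref{spine}) give
$P(y)\le g^C\exp\{(z+y)\varphi_n(\lambda)-\lambda x\}$. The last square
in (\ref{chern}) vanishes unless $\rho=1/g$. In that case $z\le x/g^2$,
and the square is at most $x/(bng)\le2K_0$. Further,
$(\sqrt{z+y}-\sqrt z)/\sqrt y$ increases in $y$, so
$\sqrt{z+y}-\sqrt z\le\sqrt{y/d}\,(\sqrt x-\sqrt z)$. Therefore
$$
P(y)\le g^Ce^{-(\sqrt x-\sqrt{z+y})^2/bn}\le g^Ce^{-L+2L\sqrt{y/d}} .
$$
Choose $\varepsilon$ so that $2K_0\varepsilon^{1/2-\beta}\le3/4$. Then
$2L\sqrt{y/d}\le3G(y)/4$ by (\ref{mono}). By (\ref{expG}),
(\ref{scales}) and (\ref{lowQ}), the total contribution is at most
$$
zn\,e^{-L}\eta/d^2\le\eta\,(z/x)e^{-L}=o(Q_n(z,x)).
$$

\medskip
{\it Step 2: passage to the diffusion.} Call a positive non-increasing
function $\Pi$ {\it flat at} $u$ if
$$
\Pi(u-v)\le Ce^{Cgv/d}\,\Pi(u)\ \mbox{ for }v\ge0,\qquad
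\Pi(u+v)\sim\Pi(u)\ \mbox{ for }|v|=o(d/g).
$$

If $L\le K_0g$, then $Q_n(z,\cdot)$ is flat at $x$. Indeed, by Lemma
\ref{lfel}(ii), its hazard rate on $(0,x+d]$ is at most
$Cd/(xn)\le Cg/d$. The values $v>x$ are covered by the bound
$Q_n(z,x)\ge e^{-Cg}$, which follows from (\ref{lowQ}).

The functions $\Pi_k(u)=\PP\{Y_k^\xi>u,\xi>\varepsilon d\}$ are flat at
every $u$, uniformly in $u$ and $k<n$. To see this, note that for
$v,y'\ge0$
\begin{align}
\Pi_k(u-v)&\le(1+o(1))e^{v/bk}\,\Pi_k(u),\qquad k\ge1,\label{fl1}\\
\Pi_k(u-v)\,\PP\{Y_k^{y'}\ge v\}
&\le\PP\{Y_k^{\xi+y'}>u,\xi>\varepsilon d\}
\le(1+o(1))e^{Cgy'/d}\,\Pi_k(u).\label{fl2}
\end{align}
Here (\ref{fl1}) follows from Lemma \ref{lfel}(ii), since the atom at zero
is at most $e^{-\varepsilon d/bn}\to0$. Inequality (\ref{fl2}) follows
from the branching property and (\ref{insens}). For the first condition of
flatness, use (\ref{fl1}) if $k\ge d/g$; otherwise use (\ref{fl2}) with
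$y'=2v+16bk$ and Chebyshev's inequality. For the second condition, use
(\ref{fl1}) if $v=o(k)$; if $k=O(v)$, use (\ref{fl2}) with $y'$ such that
$v=o(y')$ and $y'=o(d/g)$.

Flatness at every point is preserved by convolution with a finite measure.
So each expectation in $R(\chi)$ is flat as a function of the level.
Replacing $Y_k^\xi$ by $Y_k^{\xi\wedge x^*}$ changes $\Pi_k(u)$ by a
factor $1+o(1)$, uniformly in $u\le3x/2$, because $Q_k(x^*,3x/2)\to1$.
This replacement therefore affects neither the asymptotics of those
expectations nor their flatness at $x$.

Let $p(u)$ be either $\overline\mu_{z,n}(u)$, if $L\le K_0g$, or one of
the functions
$$
\EE\bigl\{\overline{\mu_{z-1,n}*\kappa_k*\mu_{\xi\wedge x^*,k}}(u);\
\xi>\varepsilon d\bigr\}.
$$
Let $\Pi(u)$ be the same expression with $\nu$ in place of $\mu$. We have
shown that $\Pi$ is flat at $x$ and that $\Pi(x)\ge e^{-Cg}$. Put
$N'=N_1+N_2$ and $T'=|N_1|+T_1+T_2$, where $N_i$ and $T_i$ are independent
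copies of $N$ and $T$. Applying Lemma \ref{lcomp} to each factor $\mu$ in
turn, we get, uniformly in $u$ and $k$,
$$
|\EE p(u-wN')-\EE\Pi(u-wN')|\le o(1)\,\EE\Pi(u-wT')+\omega .
$$
Since $gw/d\to0$, flatness and dominated convergence give
$\EE p(x\pm Mw-wN')\sim\Pi(x)$ for every fixed $M$. They also give
$$
p(u)\le2\EE p(u-wN')\le Ce^{Cg(x-u)/d}\Pi(x)\quad\mbox{for }u\le x.
$$
By the monotonicity of $p$,
\begin{align*}
\EE p(x-Mw-wN')&\ge p(x)\PP\{N'\ge-M\},\\
\EE p(x+Mw-wN')&\le p(x)+C\Pi(x)\EE\{e^{N'};N'>M\}.
\end{align*}
Letting $M\to\infty$, we obtain $p(x)\sim\Pi(x)$. Together with Lemma
\ref{lred}, Step 1 and (\ref{far}), this proves that
\begin{equation}\label{almost}
\PP\{Z_n^z>x\}\sim Q_n(z,x)+R(\kappa).
\end{equation}

\medskip
{\it Step 3: the side branches are negligible.} In view of (\ref{almost})
and Step 1, it remains to show that, for any admissible $\chi$,
\begin{equation}\label{last}
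Q_n(z,x)+R(\chi)\sim Q_n(z,x)+R(\delta_0).
\end{equation}
The masses of $\chi_k$ tend to $1$ uniformly. By (\ref{spine}),
\begin{equation}\label{lin}
\int\frac{e^{\lambda v}-1}\lambda\,\chi_k(dv)\le C(n-k)
\quad\mbox{if }0\le\lambda\le1/w\mbox{ and }1-bn\lambda\ge c.
\end{equation}
The integrand is read as $v$ at $\lambda=0$. It increases in $\lambda$,
which extends the bound to $\lambda<1/d$. Passing to a subsequence, we
have one of three cases.

(a) $L=o(g)$. By (\ref{mono}), (\ref{scales}) and (\ref{lowQ}),
$$
R(\chi)\le zn\Fb(\varepsilon d)\le C(z/x)e^{-\varepsilon^\beta g}
=o(Q_n(z,x)).
$$

(b) $n=o(d/g)$. Put $v_0=\sqrt{nd/g}$, so that $n=o(v_0)$ and
$v_0=o(d/g)$. For $\lambda=Cg/d$ with any fixed $C$, inequality
(\ref{lin}) gives $\int_{v>v_0}e^{\lambda v}\chi_k(dv)=O(n/v_0)\to0$.
The terms of $R(\delta_0)$ are flat, hence $R(\chi)\sim R(\delta_0)$.

(c) $L\ge cg$ and $n\ge cd/g$. By (\ref{scales}), $d\asymp x$ and
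$n\asymp x/g$. In particular, $n/g\to\infty$. Fix $y>\varepsilon d$ and
put
$$
U_k=Y_n^{z-1}+\widetilde Y_k^y,\qquad s=z-1+y,\qquad
\Lambda=\frac{(\sqrt x-\sqrt s)_+^2}{bn},\qquad
\lambda=\sqrt{\frac\Lambda{bnx}} .
$$
Then $y\ge cx$, $\Lambda\le Cg$ and
$1-bn\lambda=\min(1,\sqrt{s/x})\ge c$. It suffices to prove, uniformly in
$y$, that
\begin{equation}\label{goal}
\sum_{k<n}\int\PP\{x-v<U_k\le x\}\chi_k(dv)
=o\Bigl(\sum_{k<n}\PP\{U_k>x\}\Bigr).
\end{equation}
By (\ref{chern}) and
$\varphi_n(\lambda)-\varphi_k(\lambda)\ge b(n-k)\lambda^2$,
$$
\EE e^{\lambda(U_k-x)}\le e^{-\Lambda-c\Lambda(n-k)/n}.
$$
Let $k\ge1$. Exponential tilting by $\lambda$ turns $\nu_{y,k}$ into a law
of the same form, whose parameters $a$ and $B$ are both divided by
$1-bk\lambda\le1$. By Lemma \ref{lfel}(ii), the tilted law has density at
most $C/\sqrt{kx}$, and its atom is at most $e^{-y/bn}\le e^{-cg}$.
Changing the measure, conditioning on $Y_n^{z-1}$ and using (\ref{lin}),
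we bound the $k$th term on the left of (\ref{goal}) by
$$
Ce^{-\Lambda-c\Lambda(n-k)/n}
\Bigl(\frac{n-k}{\sqrt{kx}}+e^{-cg}\Bigr).
$$
The term $k=0$ is at most $Ce^{-\Lambda-c\Lambda}$. Summing separately
over $k\ge n/2$ and $k<n/2$, we find that the left side of (\ref{goal}) is
at most
\begin{equation}\label{up}
\frac{Cne^{-\Lambda}}{(1+\Lambda)^2}
\Bigl(\sqrt{n/x}+g^2e^{-cg}+1/n\Bigr)
=\frac{o(n)\,e^{-\Lambda}}{(1+\Lambda)^2}.
\end{equation}

For the right side, take $k=n-j$ with $1\le j\le n/(2+2\Lambda)$. If
$z-1\ge j$, then $\PP\{Y_j^{z-1}>z-1\}\ge c$; otherwise $y\ge s-j$. In
both cases $\PP\{U_k>x\}\ge cQ_k(s-j,x)$. Here $s-j\ge cx$ and
$$
\frac{(\sqrt x-\sqrt{s-j})_+^2}{bk}
\le(\sqrt\Lambda+Cj/n)^2(1+2j/n)\le\Lambda+C .
$$
By Lemma \ref{lfel}(i),
$\PP\{U_k>x\}\ge ce^{-\Lambda}(1+\Lambda)^{-1/2}$. Since
$n/(1+\Lambda)\to\infty$, the sum on the right of (\ref{goal}) is at least
$cne^{-\Lambda}(1+\Lambda)^{-3/2}$. Comparison with (\ref{up}) gives
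(\ref{goal}). This proves (\ref{last}) and Theorem \ref{main}. \qed

\mysection{Applications to regularly varying and Weibull
offspring}\label{appl}

We first derive (\ref{one}) from the second version of (\ref{formula}).
Let $z=1$. If $x/n=O(G(x))$, then $x=o(n^2)$, and Lemma \ref{lfel}(iii)
gives $Q_n(1,x)\sim e^{-x/bn}/bn$. If $x/(nG(x))\to\infty$, the same lemma
gives $e^{-x/bn}/bn\le CQ_n(1,x)$, and both quantities are negligible by
(\ref{far}). This proves (\ref{one}). By Step 1, if $L\to\infty$, then the
cut-off $\sigma$ in (\ref{formula}) and (\ref{one}) may be replaced by
$\varepsilon d$ for any small fixed $\varepsilon$.

Recall that $F$ is {\it intermediate regularly varying} if
$$
\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}
\Fb((1-\varepsilon)x)/\Fb(x)=1.
$$

\begin{Corollary}\label{cirv}
Let $F$ be intermediate regularly varying and $\EE\xi^{2+\delta}<\infty$
for some $\delta>0$. Then, as $x\to\infty$, uniformly in $n\ge1$ and
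$z\ge1$,
\begin{align*}
\PP\{Z_n^z>x\}&\sim\PP\{Y_n^z>x\}+zn\Fb(\max(x-z,\sigma)),\\
\PP\{Z_n^1>x\}&\sim\frac{e^{-x/bn}}{bn}+n\Fb(x+n).
\end{align*}
\end{Corollary}

\begin{proof}
We check (\ref{cond}). Let $r(s)$ be the linear interpolation of
$-\ln\Fb(e^s)$ between the points $s_i=i^{2/3}$. By intermediate regular
variation, the increments of $r$ between neighbouring points tend to zero.
Hence $r(s)+\ln\Fb(e^s)\to0$ and $r'(s)=o(\sqrt s)$. Put
$G(e^s)=r(s)-2s$. This function is eventually at least $\delta s$, so
(\ref{cond}) holds for every $\beta>0$.

If $L$ is bounded, the second terms are negligible as in Lemma
\ref{lnorm}. Let $L\to\infty$, so that $\sigma=o(d)$ and $n=o(d)$. Fix
$\varepsilon'>0$. By Chebyshev's inequality, uniformly in $k$, the
probability $\PP\{Y_n^z+\widetilde Y_k^y>x\}$ tends to $1$ for
$y\ge(1+\varepsilon')d$ and to $0$ for $y\le(1-\varepsilon')d$. The same
holds with $z-1$ in place of $z$. Since $\Fb(\varepsilon d)=O(\Fb(d))$,
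each of the $n$ terms with cut-off $\varepsilon d$ is equivalent to
$\Fb(d)$.
\end{proof}

For Weibull tails, the large family is in general smaller than $x$ and the
diffusion supplies the rest. Let $0<\alpha<1/2$. If the family has size
$s^2x$, the total cost on the logarithmic scale is $x^\alpha\Phi_\ell(s)$,
where
$$
\Phi_\ell(s)=s^{2\alpha}+\ell(1-s)^2,\qquad \ell=x^{1-\alpha}/bn .
$$
Put
$$
\ell_*=\min_{0<s<2}\frac{s^{2\alpha-1}}{2-s}
=\frac{(1-\alpha)^{2-2\alpha}}{(1-2\alpha)^{1-2\alpha}}<1;
$$
the minimum is attained at $s_*=(1-2\alpha)/(1-\alpha)$. The derivative
$\Phi_\ell'$ is strictly convex, and it is positive near $0$ and on
$[1,\infty)$. For $\ell=\ell_*$ both $0$ and $s_*$ minimise $\Phi_\ell$,
so $\Phi_\ell'$ has two distinct zeros in $(0,1)$. Fix $\ell_0<\ell_*$
such that this remains true for all $\ell\ge\ell_0$.

\begin{Corollary}\label{cweib}
Let $\Fb(x)\sim e^{-x^\alpha}$ with $0<\alpha<1/2$, and let $x\to\infty$.
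Uniformly in $n$ such that $\ell\le\ell_0$, we have
$\PP\{Z_n^1>x\}\sim e^{-x/bn}/bn$. Uniformly in $n$ such that
$\ell\ge\ell_0$,
\begin{equation}\label{weib}
\PP\{Z_n^1>x\}\sim\frac{e^{-x/bn}}{bn}
+n\,\frac{1-e^{-t}}t\,
\frac{s\,e^{-(s^2x)^\alpha-t}}{\sqrt{2(1-\alpha)s+2\alpha-1}},
\end{equation}
where $s$ is the larger root of $\alpha s^{2\alpha-1}=\ell(1-s)$ and
$t=(1-s)^2x/bn$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lnorm} we may assume that $x/n\to\infty$. We use (\ref{one})
with the cut-off $\varepsilon d=\varrho^2x$, where
$\varrho\to\sqrt\varepsilon$. For $k\ge1$ put $X_k=x/bk$ and
$\ell_k=X_k/x^\alpha\ge\ell$. We have
$$
\frac\partial{\partial a}\PP\{\pi_a>\pi_X\}=e^{-a-X}I_0(2\sqrt{aX}),
$$
and $I_0(v)\sim e^v/\sqrt{2\pi v}$ as $v\to\infty$. Integrating by parts
and substituting $a=v^2X_k$, we get
\begin{equation}\label{lap}
\PP\{Y_k^\xi>x,\xi>\varepsilon d\}
=O\bigl(e^{-x^\alpha\Phi_{\ell_k}(\varrho)}\bigr)
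+(1+o(1))\int_\varrho^\infty\sqrt{\frac{vX_k}\pi}\,
e^{-x^\alpha\Phi_{\ell_k}(v)}dv .
\end{equation}
If $\ell\le\ell_0$, then
$\Phi_{\ell_k}(v)\ge\Phi_\ell(v)\ge\ell+(1-\ell_0/\ell_*)v^{2\alpha}$, so
the sum over $k$ is negligible. This includes the term $k=0$, which equals
$\Fb(x)$.

Let $\ell\ge\ell_0$. The right side of (\ref{weib}) is at least
$x^{-C}e^{-x^\alpha\min(\ell,1)}$. For small $\varepsilon$ we have
$\Phi_\ell(\varrho)\ge\min(\ell,1)+c$, as one sees by considering
$\ell\le2$ and $\ell\ge2$ separately. So the endpoint $\varrho$ in
(\ref{lap}) contributes a negligible amount. The only interior local
minimum of $\Phi_{\ell_k}$ is the larger zero $s_k$ of its derivative. It
is non-degenerate, and
$$
x^\alpha\Phi_{\ell_k}''(s_k)=2X_k\bigl(2(1-\alpha)s_k+2\alpha-1\bigr)/s_k.
$$
Apply Laplace's method with the large parameter $X_k$; it is uniform in
$1/\ell_k\in[0,1/\ell_0]$. The minimum contributes
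$$
(1+o(1))\frac{s_k\,e^{-\Psi(k)}}{\sqrt{2(1-\alpha)s_k+2\alpha-1}},
\qquad\Psi(k)=x^\alpha\Phi_{\ell_k}(s_k).
$$
With $s_0=1$ and $\Psi(0)=x^\alpha$, this also covers $k=0$. Treating $k$
as a real variable, we find
$$
-\Psi'(k)=X_k(1-s_k)^2/k=b\alpha^2x^{2\alpha-1}s_k^{4\alpha-2}.
$$
This quantity equals $t/n\to0$ at $k=n$ and is of the same order for all
$k\le n$. If $t$ is bounded, then $s_k\to1$ uniformly in $k$. If
$t\to\infty$, the sum is concentrated on $n-k=O(n/t)$, where
$s_k-s_n\to0$. In both cases, summation over $k$ multiplies the value at
$k=n$ by $(1+o(1))\sum_{j=1}^ne^{-tj/n}\sim n(1-e^{-t})/t$.
\end{proof}

Formula (\ref{weib}) shows two transitions. If
$b\alpha^2nx^{2\alpha-1}\to t\in(0,\infty)$, then
$$
\PP\{Z_n^1>x\}\sim\frac{e^t-1}t\,n\Fb(x).
$$
If $nx^{2\alpha-1}\to\infty$ and $n\le x$, then
$\PP\{Z_n^1>x\}/n\Fb(x)\to\infty$. This follows from
$\Psi(0)-\Psi(n)\ge ct$ when $\ell\ge\ell_0$, and from $\ell_0<1$
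otherwise. Hence, in the range $n\le x$, relation (\ref{nF}) holds if and
only if $n=o(x^{1-2\alpha})$.

The second transition occurs at $n\sim x^{1-\alpha}/(b\ell_*)$, where the
two terms of (\ref{weib}) exchange dominance. At this point the optimal
size of the large family drops from $s_*^2x$ to zero. The jump $s_*^2$
tends to $0$ as $\alpha\uparrow1/2$, the threshold of Theorem
\ref{sharp}.

\section*{\normalsize References}

\newcounter{bibcoun}
\begin{list}{\arabic{bibcoun}.}{\usecounter{bibcoun}\itemsep=0pt}
\small

\item\label{AKS}
Asmussen, S., Kl\"uppelberg, C. and Sigman, K., 1999.
Sampling at subexponential times, with queueing applications.
Stochastic Process. Appl. 79, 265--286.

\item\label{AN}
Athreya, K. B. and Ney, P. E., 1972.
Branching processes. Springer.

\item\label{DDS}
Denisov, D., Dieker, A. B. and Shneer, V., 2008.
Large deviations for random walks under subexponentiality:
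the big-jump domain. Ann. Probab. 36, 1946--1991.

\item\label{DFK}
Denisov, D., Foss, S. and Korshunov, D., 2010.
Asymptotics of randomly stopped sums in the presence of heavy tails.
Bernoulli 16, 971--994.

\item\label{Feller}
Feller, W., 1951.
Diffusion processes in genetics.
Proc. Second Berkeley Symp. Math. Statist. Probab., 227--246.

\item\label{KNS}
Kesten, H., Ney, P. and Spitzer, F., 1966.
The Galton--Watson process with mean one and finite variance.
Theory Probab. Appl. 11, 513--540.

\item\label{ANag}
Nagaev, A. V., 1969.
Integral limit theorems taking large deviations into account when
Cram\'er's condition does not hold I, II.
Theory Probab. Appl. 14, 51--64, 193--208.

\item\label{NV03}
Nagaev, S. V. and Vakhtel, V. I., 2003.
Limit theorems for probabilities of large deviations of a
Galton--Watson process. Discrete Math. Appl. 13, 1--26.

\item\label{NV06}
Nagaev, S. V. and Vakhtel, V. I., 2006.
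Probability inequalities for a critical Galton--Watson process.
Theory Probab. Appl. 50, 225--247.

\item\label{Over}
Overbeck, L., 1994.
Martin boundaries of some branching processes.
Ann. Inst. H. Poincar\'e Probab. Statist. 30, 181--195.

\item\label{Roz}
Rozovskii, L. V., 1993.
Probabilities of large deviations on the whole axis.
Theory Probab. Appl. 38, 53--79.

\item\label{W08}
Wachtel, V., 2008.
Limit theorems for probabilities of large deviations of a critical
Galton--Watson process having power tails.
Theory Probab. Appl. 52, 674--688.

\item\label{WDK}
Wachtel, V., Denisov, D. and Korshunov, D., 2013.
Tail asymptotics for the supercritical Galton--Watson process in the
heavy-tailed case. Proc. Steklov Inst. Math. 282, 273--297;
arXiv:1303.2306.

\end{list}

\end{document}
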